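\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Microcanonical measures and soliton resolution in every continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that a uniformly random lattice function of given mass and
energy approaches the ground state of the mass-subcritical focusing
Schr\"odinger equation in $L^q$, $q>2$, when the box size, the width of the
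energy shell and the grid size are sent to their limits in that order.
We prove convergence in every joint limit, including on the exact shell.
It holds with exponentially high probability in $L^q$ for $2\le q\le\infty$
and in $H^s$ for $s<1$. Under two mild conditions we find the exact rate,
with its constant. For exponentially long times a typical solution is, in
the energy norm, a soliton plus a free wave.

We also show that the subcritical range is the full range of validity.
At the critical power the measure disperses below a threshold mass and
collapses above it, and the threshold is strictly smaller than the mass of
the ground state. At supercritical powers it forms a single spike, whose
height we compute. All results hold in every dimension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Probabilistic motivation}
What does a typical function $u:\R^d\to\C$ look like, if all we know are the
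values $m$ and $E$ of
\[
M(u)=\int|u|^2,\qquad
H(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}\,?
\]
To give the question a meaning, one replaces $\R^d$ by a periodic grid of
spacing $h$ and side $L$, and samples uniformly from the functions that meet
both constraints to within $\ep$. For $1<p<1+4/d$, Chatterjee \cite{C} showed
that the sample converges, up to translation and phase, to the minimizer of
$H$ at mass $m$. His convergence is in $L^q$ for $2<q\le\infty$, and his limit
is iterated: first $L\to\infty$, then $\ep\to0$, then $h\to0$. A diagonal
argument gives one unspecified sequence along which the three limits can be
taken together.

It is natural to ask whether the answer depends on this order, whether the
constraints may be imposed exactly, how large the error is, and what happens
for larger $p$. This paper addresses these four questions.

\subsection{The nonlinear Schr\"odinger equation}
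The functionals $M$ and $H$ are conserved by the focusing equation
\[
i\partial_tu=-\Delta u-|u|^{p-1}u .
\]
The soliton resolution conjecture predicts that a generic global solution
eventually splits into solitons and a solution of the linear equation. The
uniform measures above are invariant under the lattice version of the flow,
so they give one meaning to the word ``generic''.

We use three classical facts about solitons.
\begin{enumerate}
\item[(F1)] For $1<p\le1+4/d$ and $\omega>0$, the equation
$-\Delta Q+\omega Q=Q^p$ has a unique positive radial solution $Q_\omega\in H^1$.
It is smooth and decays exponentially \cite{BL,K}. By the Harnack and Schauder
estimates, $|\partial^\alpha Q_\omega|\le C_\alpha Q_\omega$ for all $\alpha$.
By scaling, $M(Q_\omega)=\omega^{2/(p-1)-d/2}M(Q_1)$.
\item[(F2)] Let $p<1+4/d$ and $m>0$, and let $Q=Q_\omega$ have mass $m$.
Then $H(Q)=E_{\min}(m):=\inf\{H(u):M(u)=m\}$. If $M(u_j)\to m$ and
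$\limsup H(u_j)\le E_{\min}(m)$, then
$u_j-e^{i\gamma_j}Q(\cdot-y_j)\to0$ in $H^1$ for some $\gamma_j,y_j$ \cite{CL,K}.
\item[(F3)] On real functions in $H^1$, the kernel of
$L_-=-\Delta+\omega-Q^{p-1}$ is spanned by $Q$, and the kernel of
$L_+=-\Delta+\omega-pQ^{p-1}$ is spanned by
$\partial_1Q,\dots,\partial_dQ$ \cite{W85,K}.
\end{enumerate}

\subsection{Earlier work on invariant measures}
The statistical mechanics of this equation begins with Lebowitz, Rose and
Speer \cite{LRS} and Bourgain \cite{B}. Using a mean-field approximation,
Jordan, Turkington and Zirbel \cite{JTZ} and Jordan and Josserand \cite{JJ}
predicted that the equilibrium is a ground state together with small waves
that share the excess energy equally. Theorem~\ref{main}(b) confirms this for
the microcanonical measure itself.

Most rigorous work concerns ensembles that are canonical in the energy.
Concentration at the ground state was proved on bounded domains by Ellis,
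Jordan, Otto and Turkington \cite{EJOT} and by Hannani and Olla \cite{HO}, and
on long circles by Rider \cite{R} and by Tolomeo and Weber \cite{TW}. Seong and
Sosoe \cite{SS} found the fluctuations for the cubic equation on a long circle.
Lattice Gibbs measures in $d\ge3$, under other scalings, are studied in
\cite{CK,DKK,KR}. Condensation on one site under two constraints appears in
\cite{C17,N,GILM}, for models in which the gradient term is absent or neglected.
For the measure considered here, I know of no result beyond those of \cite{C}.

\section{The main result}\label{s:main}
Let $\Lambda=h\Z^d/L\Z^d$, where $L=nh$. It has $N=n^d$ sites. For
$u,v:\Lambda\to\C$ put
\[
\|u\|_q^q=h^d\sum_x|u(x)|^q,\qquad
\ip uv=h^d\,\mathrm{Re}\sum_xu(x)\overline{v(x)} .
\]
Let $\nabla_i$ be the forward difference quotient in direction $i$, and let
$A=\sum_i\nabla_i^*\nabla_i$ be minus the lattice Laplacian. Its normalized
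eigenfunctions are the plane waves $e_k$, $k\in\{0,\dots,n-1\}^d$, with
$|e_k|=L^{-d/2}$ and eigenvalues
$\lambda_k=4h^{-2}\sum_i\sin^2(\pi k_i/n)$.
Put $\|u\|_{H^s}=\|(1+A)^{s/2}u\|_2$ and
\[
M=\|u\|_2^2,\qquad G=\tfrac12\|\nabla u\|_2^2,\qquad
P=\tfrac1{p+1}\|u\|_{p+1}^{p+1},\qquad H=G-P .
\]
As in \cite{C}, $u$ is drawn from the uniform probability measure $\PP$ on
\[
S=\{u\in\C^\Lambda:\ |M(u)-m|\le\ep,\ |H(u)-E|\le\ep\}.
\]
A \emph{continuum limit} is any sequence of parameters with $\ep>0$ along
which $\ep\to0$, $h\to0$ and $L\to\infty$. Estimates are asserted for all
sufficiently late terms of the sequence.

With $Q$ and $\omega$ as in (F2), let $\cQ$ be the set of functions
\[
x\mapsto e^{i\gamma}\sum_{j\in\Z^d}Q(x-y+jL)\qquad(\gamma\in\R,\ y\in\R^d)
\]
on $\Lambda$. The size of the error is governed by
$g=N^{-1}\sum_k(\lambda_k+\omega)^{-1}$. Comparison with integrals gives, in
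every continuum limit,
\begin{equation}\label{g}
g\sim
\begin{cases}
h/(2\sqrt\omega), & d=1,\\
(2\pi)^{-1}h^2\log(1/h), & d=2,\\
h^2\int_{[0,1]^d}\bigl(4\sum_i\sin^2\pi x_i\bigr)^{-1}dx, & d\ge3.
\end{cases}
\end{equation}
In particular $\Theta:=L^d/g$ satisfies $cn\le\Theta\le CN$.

\begin{thm}\label{main}
Let $1<p<1+4/d$, $m>0$ and $\cE:=E-E_{\min}(m)>0$. Let $\vp$ be a point of
$\cQ$ nearest to $u$ in $L^2$. In every continuum limit the following hold.
\begin{enumerate}
\item[(a)] For each $\delta>0$ and $s\in[0,1)$ there is $c>0$ such that
\begin{gather*}
\PP(\|u-\vp\|_{H^s}>\delta)\le e^{-cN},\qquad
\PP(\|u-\vp\|_\infty>\delta)\le e^{-c\Theta},\\
\PP(|G(u-\vp)-\cE|>\delta)\le e^{-cN}.
\end{gather*}
\item[(b)] Suppose also that $\ep=o(\sqrt g)$ and $L/\log(1/h)\to\infty$.
Then for each $s\in[0,1]$, in probability,
\[
\|u-\vp\|_{H^s}^2=(1+o(1))\,\frac{2\cE}N\sum_k
\frac{(1+\lambda_k)^s}{\lambda_k+\omega}.
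\]
In particular $\operatorname{dist}_{L^2}(u,\cQ)^2/g\to2\cE$ in probability.
\end{enumerate}
\end{thm}

Part (a) gives convergence in $L^q$ for all $q\in[2,\infty]$, and its last
estimate shows that $s<1$ cannot be improved. The two conditions in (b) keep
the error in the mass, and the overlap of the periodic tails of $Q$, below
$\sqrt g$.

The main theorem of \cite{C} follows. There $u$ is viewed as a step function
on a cube in $\R^d$, extended by zero. By translation invariance, the center
of $\vp$ is at distance at least $\sqrt L$ from the faces of the cube with
probability $1-O(L^{-1/2})$. So this step function converges to $Q$, up to
translation and phase, in $L^q(\R^d)$ for every $q\in[2,\infty]$. Convergence
along all sequences implies convergence in the iterated limit.

Nothing prevents $\ep$ from being extremely small. By the portmanteau theorem,
our results therefore pass to any weak limit of $\PP$ as $\ep\downarrow0$ with
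$h,n$ fixed. (To make the good events closed, read ``some nearest point'' for
$\vp$.) Such a limit lives on the exact shell $\{M=m,\ H=E\}$. It is the
Liouville measure there whenever $(m,E)$ is a regular value.

\section{Do typical solutions resolve into a soliton and radiation?}
Write $F(z)=|z|^{p-1}z$. The lattice equation
\begin{equation}\label{dnls}
i\partial_tu=Au-F(u)
\end{equation}
is Hamiltonian and conserves $M$ and $H$, so it preserves $\PP$. It is shown in
\cite{C} that most solutions are near a soliton in $L^\infty$ for most times.
The next theorem covers every time in an exponentially long interval, and it
also identifies the radiation.

\begin{thm}\label{dyn}
Let $p,m,E$ be as in Theorem~\ref{main}, and let $\delta,T>0$. In every
continuum limit there is $c>0$ such that the solution of \eqref{dnls} with
initial law $\PP$ has the following property with probability at least
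$1-e^{-c\Theta}$. For every $|t_0|\le e^{c\Theta}$ one can write
$u(t_0)=\vp+r$, where
\[
\vp\in\cQ,\qquad \|r\|_2+\|r\|_\infty\le\delta,\qquad |G(r)-\cE|\le\delta,
\]
and
\[
\sup_{|t|\le T}\bigl\|u(t_0+t)-e^{i\omega t}\vp-e^{-itA}r\bigr\|_{H^1}\le\delta .
\]
\end{thm}

The free wave $e^{-itA}r$ is not small in $H^1$, so it cannot be absorbed in
the error. I make no claim about $t\to\infty$ on a fixed lattice, or about
the conjecture for the equation on $\R^d$.

\section{Critical and supercritical powers}
When $p=1+4/d$, the substitution $\psi(x)=h^{d/2}u(hx)$ preserves the mass and
turns $h^2H(u)$ into the energy of $\psi$ at grid size one. So the number
\[
m_*=\inf\{M(\psi):\ \psi\in\ell^2(h\Z^d),\ H(\psi)<0\}
\]
does not depend on $h$. It is Weinstein's excitation threshold, and it is
positive \cite{W99}. By homogeneity,
\begin{equation}\label{gn}
P(\psi)\le(M(\psi)/m_*)^{2/d}\,G(\psi)\qquad(\psi\in\ell^2(h\Z^d)).
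\end{equation}

\begin{thm}\label{crit}
Let $p=1+4/d$. Then $m_*<M(Q_1)$, and in every continuum limit:
\begin{enumerate}
\item[(a)] If $0<m<m_*$ and $E>0$, then $\|u\|_q\to0$ in probability for
every $q\in(2,\infty]$.
\item[(b)] If $m>m_*$ and $E\in\R$, then some site carries a fixed amount of
mass: $\PP(h^d\|u\|_\infty^2<c)\le e^{-cN}$ for some $c>0$.
\end{enumerate}
\end{thm}

On $\R^d$, all solutions of mass less than $M(Q_1)$ scatter \cite{D}. For
$m_*<m<M(Q_1)$, therefore, the lattice measure collapses although no continuum
solution does. I do not treat the single value $m=m_*$, and I do not identify
the collapsed profile in (b).

For the last theorem, put
$\|u\|_\loc^2=\max_{y\in\Lambda}h^d\sum_{|x-y|\le1}|u(x)|^2$.

\begin{thm}\label{super}
Let $p>1+4/d$, $m>0$ and $E\in\R$. Let $x_*$ maximize $|u|$, and put
\[
a=\bigl((p+1)\,d\,m\bigr)^{1/(p+1)}h^{-(d+2)/(p+1)} .
\]
In every continuum limit, in probability,
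\[
\frac{|u(x_*)|}a\to1,\qquad \max_{x\ne x_*}\frac{|u(x)|}a\to0,\qquad
\|u\|_\loc\to0 .
\]
\end{thm}

Thus the measure selects a continuum soliton exactly when $p<1+4/d$, with the
pair $(p,m)=(1+4/d,m_*)$ left undecided.

\section{Main ideas in the proof}
The argument is independent of the fixed-grid analysis in \cite{C}. It has
four steps.
\begin{enumerate}
\item For every $p$, the energy is strictly convex along a high frequency
mode. Together with isoperimetry, this reduces probabilities on an arbitrarily
thin shell to ratios of volumes (Section~\ref{s:thin}).
\item The modes with $\lambda_k\le1/h$ are a vanishing fraction of all modes,
yet they determine the potential energy. Volume is gained by giving energy to
the other modes, so the low frequency part nearly minimizes $H$
(Sections~\ref{s:min} and~\ref{s:ld}).
\item Integration by parts along the shell shows that $u$ solves the soliton
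equation up to a small sub-Gaussian residual, whose covariance can be computed
(Sections~\ref{s:ibp} and~\ref{s:equi}). The identity we use belongs to the
same family as the equipartition theorem and Rugh's formula for the
microcanonical temperature \cite{Ru}.
\item By (F3), the error $u-\vp$ is to leading order $(A+\omega)^{-1}$ applied
to the residual (Section~\ref{s:lin}).
\end{enumerate}

\section{Notation and elementary facts}\label{s:not}
We assume $h\le1\le L$. Constants $c,C$ may depend on $p,d,m,E$ and on fixed
tolerances such as $\delta$, but not on $\ep,h,L$. We regard $\C^\Lambda$ as a
real Euclidean space. The function $H$ is $C^2$, with gradient $H'(u)=Au-F(u)$,
and
\begin{equation}\label{hess}
|D^2P(u)[f_1,f_2]|\le p\|u\|_{p+1}^{p-1}\|f_1\|_{p+1}\|f_2\|_{p+1}.
\end{equation}

\subsection{Spheres}
Fix $m'\in[m-\ep,m+\ep]$. Let $\sigma$ be the uniform probability measure on
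$\Sigma=\{M=m'\}$, and let $I=[E-\ep,E+\ep]$. By polar coordinates, $\PP$ is a
mixture over $m'$ of the measures $\sigma(\,\cdot\mid H\in I)$. All our bounds
on these measures are uniform in $m'$, so they hold for $\PP$.

Since $L$ and $1/h$ are at most $n$, all the norms we use agree up to factors
$N^C$, and $G$ and $P$ are $N^C$-Lipschitz on $\{M\le m+1\}$. Fix $b\ge2$ so
large that, in this set, a displacement of size $N^{-b}$ in $L^2$ has size at
most $1/N$ in $H^1$ and in $L^\infty$, and changes $G$ and $P$ by at most $1/N$.
For $B\subset\Sigma$, let $B^+$ be its closed $N^{-b}$-neighborhood in $\Sigma$.

The numbers $h^2\lambda_k$ lie in $[0,4d]$ and have mean $2d$. Hence at least
$N/3$ modes have $\lambda_k\ge h^{-2}$. Call these \emph{top modes}. We need
four standard facts; see \cite{L} for the first and the last.
\begin{enumerate}
\item[(S1)] By L\'evy's inequality, $\sigma(|h^2G-dm|>\delta)\le e^{-cN}$.
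\item[(S2)] The fraction $\beta$ of the mass that lies in a complex subspace
of dimension $k$, $1\le k<N$, satisfies
$\sigma(\beta\ge x)=\Pr(\mathrm{Bin}(N-1,x)<k)$. So for $0<x<1$,
\[
\sigma(\beta\ge x)\le(eN/k)^k(1-x)^{N-k},\qquad \sigma(\beta\le x)\le2^Nx^k .
\]
If $k=o(N)$ and $x$ is fixed, the first bound is at most $e^{-cN}$.
\item[(S3)] A cap of radius $t\le1$ in the unit sphere of $\C^k$ has measure
at least $(t/3)^{2k}$.
\item[(S4)] If $f\ge0$ is Lipschitz and $\sigma(f=0)\ge1/2$, then
$\int f\,d\sigma\le C\int|Df|\,d\sigma$. This is Cheeger's inequality on
$\Sigma$.
\end{enumerate}

\subsection{Smoothing}
The semigroup $e^{-tA}$ contracts every $L^q$. Its kernel is at most
$L^{-d}\sum_ke^{-t\lambda_k}\le C(1+t^{-d/2})$. By interpolation,
\begin{equation}\label{heat}
\|e^{-tA}\|_{q\to r}\le C\bigl(1+t^{-\frac d2(\frac1q-\frac1r)}\bigr)
\qquad(1\le q\le r\le\infty).
\end{equation}
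Integrating in $t$, we get for fixed $\omega>0$
\begin{equation}\label{sob}
\|(A+\omega)^{-s/2}\|_{q\to r}\le C\quad\text{if}\quad 0\le d(1/q-1/r)<s .
\end{equation}
If $p\le1+4/d$, it follows that $\|u\|_{p+1}\le C\|u\|_{H^{s_0}}$ for some
$s_0<1$. If $p<1+4/d$, we can choose $s_0$ with $s_0(p+1)<2$.

\subsection{Sampled solitons}
By (F1), an element $\vp\in\cQ$ with center $y$, and its difference quotients
of any fixed order, are bounded by $Ce^{-c\operatorname{dist}(x,y)}$. In
particular, two elements of $\cQ$ that are close in $L^2$ are close in $H^1$
and $L^\infty$. Taylor's formula and Poisson summation give
$H(\vp)\to E_{\min}(m)$ and
\begin{equation}\label{cons}
\|(A+\omega)\vp-F(\vp)\|_{H^1}+|M(\vp)-m|\le C(h^2+e^{-cL}).
\end{equation}

\section{Comparison of a thin shell with a thick set}\label{s:thin}
\begin{prop}\label{thin}
Let $p>1$, $m>0$ and $E\in\R$, and suppose that $\sigma(H\le E-\ep)>0$. Then
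$\sigma(H\in I)>0$, and for every Borel set $B\subset\Sigma\cap\{H\in I\}$,
\[
\sigma(B\mid H\in I)\le N^C\,\frac{\sigma(B^+)}{\sigma(H\le E-\ep)} .
\]
\end{prop}

\begin{proof}
We have $\int|u(x)|^{p+1}d\sigma\le CL^{-d(p+1)/2}$, so $\int P\,d\sigma\le C$.
With (S1), this gives $\sigma(H\ge E+\ep)\ge1/2$. Applying (S4) to
$\min\{(E+\ep-H)_+,2\ep\}$, we get
\[
2\ep\,\sigma(H\le E-\ep)\le N^C\sigma(H\in I).
\]
It remains to prove that $\sigma(B)\le\ep N^C\sigma(B^+)$.

Let $e$ be a top mode, with eigenvalue $\lambda$. Write points of $\Sigma$ as
\[
u=u(z)=s(z)u'+ze,\qquad s(z)=(1-|z|^2/m')^{1/2},
\]
where $z\in\C$, and $u'\in\Sigma$ has no component along $e$. Under $\sigma$,
the variables $u'$ and $z$ are independent, and the density of $z$ is
proportional to $s(z)^{2N-4}$. This density is constant up to bounded factors
on the disc $|z|^2\le4m'/N$. Every $u$ has $|z|^2\le3m'/N$ for some top mode.
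So, at the cost of a factor $N$, we may assume that this holds on $B$ for one
fixed $e$.

Fix $u'$, and suppose that $|z|^2\le4m'/N$ and $|H(u(z))-E|\le1$. Let dots
denote derivatives along a unit direction in the $z$-plane. Then
\[
s=1+o(1),\qquad \dot s=o(1),\qquad \ddot s=-1/m'+o(1).
\]
Since $P=G-H\le Ch^{-2}$, we have $\|u\|_{p+1}\le Ch^{-2/(p+1)}$. Also
$\|e\|_{p+1}\le1$. Hence $\|u'-u\|_{p+1}$ and $\|\dot u\|_{p+1}$ are
$o(h^{-2/(p+1)})$. Using $G(u)=s^2G(u')+\lambda|z|^2/2$ and \eqref{hess}, we find
\begin{align*}
\ddot G&=\lambda-2G(u')/m'=\lambda-2G(u)/m'+o(h^{-2}),\\
\ddot P&=D^2P(u)[\dot u,\dot u]+\ddot s\,\ip{F(u)}{u'}=-(p+1)P(u)/m'+o(h^{-2}).
\end{align*}
As $(p+1)P-2G\ge-2H$, it follows that $\ddot H\ge\lambda-o(h^{-2})\ge1$.

Tile the $z$-plane by squares of side $N^{-b-1}$. Let $D$ be a closed square
containing some $z$ with $u(z)\in B$. Then $u(D)\subset B^+$, and $\ddot H\ge1$
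throughout $D$. Take polar coordinates $(t,\theta)$ about the minimizer of $H$
on $D$. By convexity, $\partial_tH\ge t$ in $D$. Therefore
\[
\text{area}\{z\in D:H\in I\}\le\iint1_{\{H\in I\}}\,\partial_tH\,dt\,d\theta
\le4\pi\ep=4\pi\ep N^{2b+2}\,\text{area}(D).
\]
Sum over these squares and integrate over $u'$.
\end{proof}

\section{Functions of nearly minimal energy}\label{s:min}
In Sections~\ref{s:min}--\ref{s:ibp} we treat two cases together.
\begin{enumerate}
\item[(i)] $p<1+4/d$ and $E>E_0:=E_{\min}(m)$.
\item[(ii)] $p=1+4/d$, $m<m_*$ and $E>E_0:=0$. Here we set $\omega=1$.
\end{enumerate}
In both cases $\cE=E-E_0>0$. The next lemma combines the averaging over
translates used in \cite{C} with an interpolation argument like that of \cite{HO}.

\begin{lmm}\label{min}
Let $v$ be a sequence of functions on $\Lambda$ with $M(v)\to m$.
\begin{enumerate}
\item[(a)] If $H(v)\le E+1$, then $\|v\|_{H^1}\le C$.
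\item[(b)] If $\limsup H(v)\le E_0$, then $H(v)\to E_0$. Moreover
$\operatorname{dist}_{H^1}(v,\cQ)\to0$ in case (i), and $P(v)\to0$ in case (ii).
\end{enumerate}
\end{lmm}

\begin{proof}
The sites within distance $2$ of the faces of $[0,L]^d$ are a fraction at most
$C/L$ of $\Lambda$. By averaging, we may translate $v$ so that these sites carry
a fraction at most $C/L$ of each of $\sum|v|^2$, $\sum|\nabla v|^2$ and
$\sum|v|^{p+1}$. Multiply $v$ by a Lipschitz cutoff that vanishes on the faces
and equals $1$ at distance at least $1$ from them. Extend the product by zero to
a function $v^\flat$ on $h\Z^d$. Then $M(v^\flat)\le M(v)$ and
\begin{gather*}
\|v-v^\flat\|_{L^2(\Lambda)}^2\le C/L,\qquad P(v^\flat)\ge(1-C/L)P(v),\\
G(v^\flat)\le G(v)+CL^{-1}\|v\|_{H^1}^2 .
\end{gather*}
In case (ii), \eqref{gn} now gives $P(v)\le\kappa G(v)+C/L$ for a fixed
$\kappa<1$. Both assertions follow from this.

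In case (i), $P(v)\le C\|v\|_{H^1}^{s_0(p+1)}$ with $s_0(p+1)<2$, which proves
(a). For (b), let $V$ be the multilinear interpolant of $v^\flat$, and let
$\tilde v$ be its step function. On each cell, $\partial_iV$ is a convex
combination of the difference quotients on the edges in direction $i$. Hence
\[
\int|\nabla V|^2\le\|\nabla v^\flat\|_2^2,\qquad \|V-\tilde v\|_{L^2}\le Ch .
\]
By \eqref{sob}, $V$ and $\tilde v$ are bounded in $L^q$ for some $q>p+1$. So
$M(V)\to m$ and $H(V)\le H(v)+o(1)$. By (F2), $H(v)\to E_0$ and
$V-e^{i\gamma}Q(\cdot-y)\to0$ in $H^1$ for suitable $\gamma,y$.

Since $V$ is supported in the cube, the distance from $y$ to the complement of
the cube tends to infinity. Thus the corresponding $\vp\in\cQ$ satisfies
$\|v-\vp\|_2\to0$. Then $P(v)-P(\vp)\to0$, and hence $G(v)-G(\vp)\to0$. Finally,
$G(v-\vp)=G(v)-G(\vp)-\ip{v-\vp}{A\vp}\to0$.
\end{proof}

\section{Large deviations for the low frequencies}\label{s:ld}
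Let $\Pi$ project onto the modes with $\lambda_k\le1/h$. Its rank $N_0$ is at
most $CNh^{d/2}$. Put $N_1=N-N_0$. From now on,
\[
v=\Pi u,\qquad w=u-v .
\]
If $\|u\|_{H^1}\le C$, then $\|w\|_{H^s}\le Ch^{(1-s)/2}$ for $0\le s\le1$.
Taking $s=0$ and $s=s_0$ gives
\begin{equation}\label{split}
M(v)=M(u)+O(h),\qquad H(u)=H(v)+G(w)+o(1).
\end{equation}
By Lemma~\ref{min}, this applies on $S$ and on the sets $B^+$ of
Proposition~\ref{thin}. On those sets $H(v)\ge E_0-o(1)$, and so
$G(w)\le\cE+o(1)$.

\begin{prop}\label{ld}
For each $\delta>0$ there is $c>0$ such that
\[
\PP(H(v)>E_0+\delta)+\PP(\|\nabla w\|_\loc>\delta)\le e^{-cN}.
\]
\end{prop}

\begin{proof}
We may assume $\delta<\cE$. Under $\sigma$, the vector
$\hat v=\sqrt{m'}\,v/\|v\|_2$ is uniform on a sphere in the range of $\Pi$. It
is independent of $w$, which has density $c_N(1-\|w\|_2^2/m')_+^{N_0-1}$. Put
\[
W(t)=c_N\operatorname{Vol}\{w:G(w)\le t\}=W(1)\,t^{N_1}.
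\]

There is $v_0\in\Sigma$ in the range of $\Pi$ with $H(v_0)\to E_0$. In case (i)
take a multiple of $\Pi\vp$ with $\vp\in\cQ$, and in case (ii) take a constant.
Fix $t<\cE$, and suppose that $\|\hat v-v_0\|_2\le h$ and $G(w)\le t$. Then
$\|w\|_2^2\le2th$ and $\|v-v_0\|_{H^1}\to0$. So $H(u)\le E-\ep$ by \eqref{split}.
By (S3),
\[
\sigma(H\le E-\ep)\ge(ch)^{2N_0}\,2^{-N_0}\,W(t).
\]
Since $N_0\log(1/h)=o(N)$ and $t<\cE$ is arbitrary,
\begin{equation}\label{den}
\sigma(H\le E-\ep)\ge e^{-o(N)}W(\cE).
\end{equation}

Let $B=\{H\in I,\ H(v)>E_0+\delta\}$. On $B^+$ we have $G(w)\le\cE-\delta/2$.
Hence $\sigma(B^+)\le W(\cE-\delta/2)\le e^{-cN}W(\cE)$.

Next let $B=\{H\in I,\ \|\nabla w\|_\loc>\delta\}$. For each $y$, the Hermitian
form $h^d\sum_{|x-y|\le1}|\nabla w(x)|^2$ is at most $2G(w)$ and has rank at most
$Ch^{-d}=o(N)$. It is therefore at most $2G(\Pi_yw)$, where $\Pi_y$ is a
projection of that rank, orthogonal for the inner product defined by $G$. On
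$B^+$ we thus have $G(w)\le\cE+o(1)$, and $G(\Pi_yw)\ge cG(w)$ for some $y$.
Apply (S2) to the direction of $w$ in this inner product, and sum over $y$. This
gives $\sigma(B^+)\le Ne^{-cN}W(\cE+o(1))$.

Proposition~\ref{thin} and \eqref{den} finish the proof for both events.
\end{proof}

\begin{lmm}\label{close}
In case (i), let $\vp$ be a point of $\cQ$ nearest to $u$ in $L^2$. For each
$\delta>0$, with probability at least $1-e^{-cN}$,
\[
\|v-\vp\|_{H^1}+|G(w)-\cE|+\|\nabla w\|_\loc\le\delta .
\]
In case (ii), $\PP(\|u\|_{p+1}>\delta)\le e^{-cN}$.
\end{lmm}

\begin{proof}
Combine Proposition~\ref{ld}, Lemma~\ref{min}(b) and \eqref{split}. In case (i)
this gives the claim with some $\vp'\in\cQ$ in place of $\vp$. Since
$\|\vp-\vp'\|_2\le2\|u-\vp'\|_2$, the two solitons are close in $L^2$, and hence
in $H^1$.
\end{proof}

\section{Integration by parts on the shell}\label{s:ibp}
Call a $C^1$ function $\Phi$, defined near $S$, \emph{tame} if $|\Phi(u)|\le C$
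and $|D\Phi(u)f|\le C\|f\|_{H^1}$ for all $u\in S$ and all $f$. Put
$m_0=\|v\|_2^2$, so that $m_0\ge m/2$ on $S$. For a fixed $f$ with
$\|f\|_{H^1}\le C$, define the vector fields
\[
X=f-\frac{\ip fu}{m_0}\,v,\qquad Y=w-\frac{\|w\|_2^2}{m_0}\,v,\qquad
Z=(YH)X-(XH)Y .
\]
Here $XH$ is the derivative of $H$ along $X$. We have $XM=YM=0$, and so
$ZM=ZH=0$.

On $S$, the fields $X,Y$ and their first derivatives are bounded in the $H^1$
norm. By Lemma~\ref{min}(a) and \eqref{hess}, so are $DH$ and $D^2H$. Hence $XH$
and $YH$ are tame, and $Z\Phi=O(1)$ for every tame $\Phi$.

Since $\dv(v/m_0)=(2N_0-2)/m_0$, we have
\begin{align*}
\dv X&=-(2N_0-2)\ip fu/m_0+O(1),\\
\Gamma:=\dv Y&=2N_1-(2N_0-2)\|w\|_2^2/m_0=(2+o(1))N .
\end{align*}
Define a frequency $\Omega$ and a residual $R$, neither depending on $f$, by
\[
\Omega=-\frac{\ip{H'(u)}v}{m_0}+\frac{(2N_0-2)\,YH}{m_0\Gamma},\qquad
R=Au-F(u)+\Omega u .
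\]
Then $\Omega$ and $\xi:=\ip Rf$ are tame, and
\[
\dv Z=(YH)\dv X-(XH)\Gamma+X(YH)-Y(XH)=-\Gamma\xi+O(1).
\]
For any $C^1$ function $\Phi$, the flow of $\Phi Z$ maps $S$ onto itself.
Differentiating the volume of $S$ along this flow gives $\EE\dv(\Phi Z)=0$.
That is,
\begin{equation}\label{ibp}
\EE[\Gamma\xi\Phi]=\EE[Z\Phi]+O(\EE|\Phi|).
\end{equation}
No constant here depends on $\ep$.

Put $\zeta=(A+\omega)^{-1}R$. Then $\|\zeta\|_{H^1}\le C$ on $S$, and
\begin{equation}\label{ell}
(A+\omega)(u-\zeta)=F(u)+(\omega-\Omega)u .
\end{equation}

\begin{prop}\label{subg}
For all $f\ne0$ and $t>0$,
\[
\PP(|\ip Rf|>t)\le2e^{-cNt^2/\|f\|_{H^1}^2},\qquad
\PP(\|\zeta\|_\infty>t)\le4Ne^{-ct^2\Theta}.
\]
\end{prop}

\begin{proof}
Normalize $\|f\|_{H^1}=1$ and take $\Phi=\xi^{2j-1}$ in \eqref{ibp}. Since $\xi$
and $Z\xi$ are bounded, $N\EE\xi^{2j}\le Cj\,\EE\xi^{2j-2}$. Hence
$\EE\xi^{2j}\le(C/N)^jj!$, which gives the first bound.

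The real and imaginary parts of $\zeta(x)$ are $\ip R{f_x}$ and $\ip R{if_x}$,
where $f_x=(A+\omega)^{-1}(h^{-d}1_{\{x\}})$. Moreover
\[
\|f_x\|_{H^1}^2\le C\ip{f_x}{(A+\omega)f_x}=CNg/L^d=CN/\Theta .
\]
A union bound over $x$ gives the second bound.
\end{proof}

\begin{lmm}\label{sup}
Let $u\in S$ satisfy $\|\zeta\|_\infty\le1$. Let $\vp\in\cQ$ in case (i), and
$\vp=0$ in case (ii). Then for $0<t\le1$,
\[
\|u-\vp\|_\infty\le2\|\zeta\|_\infty+Ct^{-d/(2p+2)}\|u-\vp\|_{p+1}+Ct .
\]
\end{lmm}

\begin{proof}
The function $\zeta$ is bounded in $L^r$ for all $r\ge p+1$. Suppose that
$\|u\|_q\le C$ for some $q\ge p+1$, as is true for $q=p+1$. By \eqref{ell} and
\eqref{sob}, $\|u\|_r\le C$ whenever $q\le r\le\infty$ and $1/r>p/q-2/d$. The
available gain in $1/q$ is
\[
\frac2d-\frac{p-1}q\ge\frac2d-\frac{p-1}{p+1}>0 .
\]
So a bounded number of steps gives $\|u\|_\infty\le C$. By \eqref{ell},
$\|A(u-\zeta-\vp)\|_\infty\le C$. Now write
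\[
u-\vp=(1-e^{-tA})\zeta+e^{-tA}(u-\vp)+(1-e^{-tA})(u-\zeta-\vp).
\]
Use \eqref{heat} on the second term, and
$\|(1-e^{-tA})f\|_\infty\le t\|Af\|_\infty$ on the third.
\end{proof}

\section{Equipartition}\label{s:equi}
In this section and the next we are in case (i).

\begin{prop}\label{equi}
For each $s\in[0,1]$, in probability,
\[
\|\zeta\|_{H^s}^2=(1+o(1))\frac{2\cE}N\sum_k\frac{(1+\lambda_k)^s}{\lambda_k+\omega}.
\]
\end{prop}

\begin{proof}
List the functions $e_k/\sqrt{\lambda_k+\omega}$ and
$ie_k/\sqrt{\lambda_k+\omega}$ as $f_1,\dots,f_{2N}$. They are orthonormal for
$\ip\cdot{(A+\omega)\,\cdot}$. Let $X_j,Z_j,\xi_j$ be the objects $X,Z,\xi$ built
from $f_j$. Then $\zeta=\sum_j\xi_jf_j$. All limits below are in probability and
uniform in the indices.

By Lemma~\ref{close} and \eqref{cons},
\[
YH=2G(w)+o(1)\to2\cE,\qquad
\Omega=\ip{F(\vp)-A\vp}\vp/m+o(1)\to\omega .
\]
Also $\|f_j\|_\infty\le CL^{-d/2}$, $\|\vp\|_1\le C$ and $\|u-\vp\|_2\to0$. Hence
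$\ip{f_j}u\to0$, so that $\|X_j-f_j\|_{H^1}\to0$. By Proposition~\ref{subg},
$X_jH=\xi_j+O(N_0/N)\to0$. Next,
\[
D\xi_l(u)f_j=\ip{f_l}{(A+\Omega)f_j}-D^2P(u)[f_j,f_l]+\ip u{f_l}\,D\Omega(u)f_j
\to\delta_{jl},
\]
by \eqref{hess} and because $\|f_j\|_{p+1}\to0$. Therefore the bounded random
variables $Z_j\xi_l$ satisfy $Z_j\xi_l\to2\cE\delta_{jl}$.

Put $\chi_j=\sqrt N\xi_j$. These variables have bounded moments of every order,
by Proposition~\ref{subg}. Apply \eqref{ibp} with $f=f_j$, first to $\Phi=\chi_j$
and then to $\Phi=\chi_j\chi_l^2$ with $l\ne j$. After division by $\sqrt N$ this
gives
\begin{align*}
2\EE\chi_j^2&=\EE[Z_j\xi_j]+o(1)=2\cE+o(1),\\
2\EE\chi_j^2\chi_l^2&=\EE[\chi_l^2Z_j\xi_j+2\chi_j\chi_lZ_j\xi_l]+o(1)=2\cE^2+o(1).
\end{align*}
Now $\|\zeta\|_{H^s}^2=N^{-1}\sum_j\pi_j\chi_j^2$, where $\pi_j=\|f_j\|_{H^s}^2\le C$
and
\[
\sum_j\pi_j=2\sum_k\frac{(1+\lambda_k)^s}{\lambda_k+\omega}\ge2Ng\ge cL^d\to\infty .
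\]
So the weighted average $\sum\pi_j\chi_j^2/\sum\pi_j$ has mean $\cE+o(1)$ and
variance $o(1)$.
\end{proof}

\section{Linearization at the soliton}\label{s:lin}
\begin{lmm}\label{lin}
Assume the conditions of Theorem~\ref{main}(b). Let $u\in S$ be a deterministic
sequence, with nearest points $\vp\in\cQ$, such that
\[
\|u-\vp\|_2+\|u-\vp\|_\infty\to0,\qquad \|\zeta\|_2=O(\sqrt g),\qquad
\|\zeta\|_\infty=o(\sqrt g).
\]
Then $\|u-\vp-\zeta\|_{H^2}=o(\sqrt g)$.
\end{lmm}

\begin{proof}
After a lattice translation and a change of phase, $\vp$ is positive and its
center $y$ lies in $[0,h)^d$. Put
\[
\eta=u-\vp,\qquad \rho=\eta-\zeta,\qquad \kappa=\Omega-\omega,\qquad
\tau=\sqrt g+\|\rho\|_2+|\kappa| .
\]
Then $\|\eta\|_2=O(\tau)$. Since $g\ge ch^2$, the right side of \eqref{cons} is
$o(\sqrt g)$.

Let $F'$ be the real-linear derivative of $F$. It is continuous and
$\|\eta\|_\infty\to0$, so $F(u)-F(\vp)=F'(\vp)\eta+o(\tau)$ in $L^2$. Also
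$\|F'(\vp)\zeta\|_2\le C\|\vp^{p-1}\|_2\|\zeta\|_\infty=o(\tau)$. Thus
\eqref{ell} and \eqref{cons} give
\begin{equation}\label{rho}
(A+\omega)\rho=F'(\vp)\rho-\kappa\vp+o(\tau)\quad\text{in }L^2 .
\end{equation}

Because $\vp$ is a nearest point, $\eta$ is orthogonal to $i\vp$ and to each
$\partial\vp/\partial y_j$. The mass constraint gives
\[
2\ip\eta\vp=M(u)-M(\vp)-\|\eta\|_2^2=o(\tau).
\]
The $d+2$ functions $\vp$, $i\vp$, $\partial\vp/\partial y_j$ are bounded in $L^1$.
So their inner products with $\zeta$, and hence with $\rho$, are $o(\tau)$.

By \eqref{rho}, $\rho/\tau$ is bounded in $H^1$. Any subsequence has a further
subsequence along which $\kappa/\tau\to\kappa_0$ and the multilinear interpolants
of $\rho/\tau$ converge in $L^2$ on compact sets. The limit $\rho_1+i\rho_2$ lies
in $H^1(\R^d)$. Test \eqref{rho} against smooth compactly supported functions,
and use the decay of $\vp$ in the orthogonality relations. This gives
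\[
L_+\rho_1=-\kappa_0Q,\qquad L_-\rho_2=0,\qquad
\rho_1\perp Q,\partial_1Q,\dots,\partial_dQ,\qquad \rho_2\perp Q .
\]
Since $L_+\partial_\omega Q_\omega=-Q$, (F3) shows that $\rho_2=0$ and
$\rho_1=\kappa_0\partial_\omega Q_\omega+\sum_jc_j\partial_jQ$. By (F1),
$\int Q\,\partial_\omega Q_\omega=\frac12\partial_\omega M(Q_\omega)>0$. So
$\rho_1\perp Q$ forces $\kappa_0=0$, and then the other relations force $\rho_1=0$.

It follows that $\kappa=o(\tau)$ and that $\rho/\tau\to0$ locally in $L^2$. By the
decay of $\vp$, $\|F'(\vp)\rho\|_2=o(\tau)$. Now \eqref{rho} gives
$\|\rho\|_{H^2}=o(\tau)$. Hence $\tau\sim\sqrt g$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
Write $u-\vp=w+(v-\vp)$. Since $\|w\|_{H^s}\to0$ uniformly on $S$ for $s<1$, the
two bounds in (a) with exponent $N$ follow from Lemma~\ref{close}. That lemma also
makes $\|u-\vp\|_{p+1}$ small. In Lemma~\ref{sup}, choose $t$ small, and then
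apply Proposition~\ref{subg}. As $\log N\ll\Theta\le CN$, this proves the
$L^\infty$ bound.

Under the conditions of (b), $\log N=o(L^d)$. So Proposition~\ref{subg} gives
$\|\zeta\|_\infty=o(\sqrt g)$ in probability. Proposition~\ref{equi} gives
$\|\zeta\|_2^2/g\to2\cE$. Together with (a), this shows that the hypotheses of
Lemma~\ref{lin} hold uniformly on events whose probability tends to one. On these
events,
\[
\|u-\vp-\zeta\|_{H^s}=o(\sqrt g)=o(\|\zeta\|_{H^s}).
\]
Part (b) now follows from Proposition~\ref{equi}. \qed

\section{Proof of Theorem \ref{dyn}}
Put $[f]=\|f\|_2+\|f\|_\infty+\|\nabla f\|_\loc$. For $\eta\in(0,1)$, let
$\mathcal G_\eta$ be the set of $u\in S$ such that
\[
[u-\vp]+|G(u-\vp)-\cE|\le\eta\quad\text{for some }\vp\in\cQ .
\]
By Theorem~\ref{main}(a) and Lemma~\ref{close},
$\PP(u\notin\mathcal G_{\eta/2})\le e^{-3c\Theta}$ for some $c=c(\eta)>0$.

As in \cite{B}, we use invariance on a grid of times. On $S$ we have
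$\|\partial_tu\|_2\le N^C$. Take a grid of spacing $N^{-C'}$ with $C'$ large, and
recall that $\Theta\gg\log N$. A union bound shows that, with probability at least
$1-e^{-c\Theta}$, $u(t)\in\mathcal G_\eta$ for all $|t|\le e^{c\Theta}+T$.

The rest is deterministic. Call a quantity \emph{small} if it has a bound, uniform
in $t_0$ and in $|t|\le T$, that tends to zero when we first pass to the continuum
limit and then let $\eta\to0$. Shift time so that $t_0=0$. Write $u(0)=\vp+r$ as in
the definition of $\mathcal G_\eta$, and put $\vp_t=e^{i\omega t}\vp$ and
$f=u(t)-\vp_t$. By \eqref{cons},
\begin{equation}\label{duh}
i\partial_tf=Af-\bigl(F(u)-F(\vp_t)\bigr)+o(1)\quad\text{in }H^1,\qquad f(0)=r .
\end{equation}
Since $\|u(t)\|_\infty\le C$, Gronwall's inequality shows that $\|f\|_2$ is small.
The soliton supplied by the condition $u(t)\in\mathcal G_\eta$ is therefore close
to $\vp_t$ in $L^2$, and hence in $H^1$ and $L^\infty$. So $[f]$ is small.

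For a function $\psi$ on $\Lambda$, put
$K_\psi(x)=\int_0^1F'(\psi(x)+sh\nabla_i\psi(x))\,ds$. Then
\[
\nabla_i\bigl(F(u)-F(\vp_t)\bigr)=K_{\vp_t}\nabla_if+(K_u-K_{\vp_t})\nabla_iu .
\]
The first term is at most $C\|\nabla f\|_\loc$ in $L^2$, because $K_{\vp_t}$ decays
exponentially. The second is small in $L^2$, because $\|\nabla u\|_2\le C$,
$\|f\|_\infty$ is small, and $F'$ is uniformly continuous on bounded sets. Thus
$\|F(u)-F(\vp_t)\|_{H^1}$ is small. Since $e^{-itA}$ is an isometry of $H^1$,
Duhamel's formula for \eqref{duh} shows that $\|f-e^{-itA}r\|_{H^1}$ is small. It
remains to choose $\eta$ sufficiently small. \qed

\section{Proofs of Theorems \ref{crit} and \ref{super}}
\begin{proof}[Proof of Theorem \ref{crit}]
Let $\psi$ be the restriction of $Q_1$ to $h\Z^d$. By (F1), $Q_1$ and $Q_1^{p+1}$
are Schwartz functions. Poisson summation and the expansion
$4h^{-2}\sin^2(h\xi/2)=\xi^2-h^2\xi^4/12+O(h^4\xi^6)$ give
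\begin{gather*}
M(\psi)=M(Q_1)+O(h^4),\qquad P(\psi)=P(Q_1)+O(h^4),\\
G(\psi)=G(Q_1)-\frac{h^2}{24}\sum_i\int|\partial_i^2Q_1|^2+O(h^4).
\end{gather*}
At the critical power, Pohozaev's identity reads $G(Q_1)=P(Q_1)$. So \eqref{gn}
yields $m_*\le M(\psi)(1+ch^2)^{-d/2}<M(Q_1)$ for small $h$.

Part (a) is case (ii). Lemma~\ref{close}, Proposition~\ref{subg} and
Lemma~\ref{sup} give $\|u\|_\infty\to0$ in probability. Interpolation with the
mass gives the other norms.

For (b), choose a finitely supported function on $\Z^d$ with mass $m$ and negative
energy. Rescale it to a function $u_0$ on $\Lambda$, so that $h^2H(u_0)$ is a fixed
negative number. On $\{M\le m+1\}$, the function $h^2H$ is Lipschitz in $L^2$
uniformly in $h$ and $n$. So $H\le E-\ep$ on a cap of fixed radius in $\Sigma$. By
(S3), $\sigma(H\le E-\ep)\ge e^{-C_1N}$.

Let $B=\{H\in I,\ h^d\|u\|_\infty^2<t\}$, with $t>0$ small and fixed. On $B$ we have
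$h^2P\le m't^{2/d}$. Hence $h^2G\le2m't^{2/d}$ on $B^+$, and the top modes carry a
fraction at most $4t^{2/d}$ of the mass. By (S2),
\[
\sigma(B^+)\le2^N(4t^{2/d})^{N/3}.
\]
For small $t$ this is at most $e^{-(C_1+1)N}$. Apply Proposition~\ref{thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Put $\alpha=h^da^2$ and $\theta=h^{-1/(p-1)}$. Since $d(p-1)>4$, we have
$\alpha\to0$ and $\theta=o(a)$. Both $N\alpha=L^da^2$ and $L^d\theta^2$ exceed $N^c$.
The height $a$ was chosen so that
\[
h^da^{p+1}/(p+1)=dm/h^2 .
\]

Fix $\delta\in(0,1)$. The event $|u(0)|^2\ge(1+\delta)a^2$ has $\sigma$-measure
$(1-(1+\delta)\alpha/m')^{N-1}=e^{-o(N)}$. On it, $h^2P\ge(1+\delta)dm$. By (S1),
requiring also that $h^2G\le(1+\delta/2)dm$ removes a negligible part of this event.
On what remains, $H\le E-\ep$. Since $\delta$ is arbitrary,
\begin{equation}\label{den2}
\sigma(H\le E-\ep)\ge\exp\bigl(-(1+o(1))N\alpha/m\bigr)=e^{-o(N)} .
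\end{equation}
By Proposition~\ref{thin} and (S1), $h^2G\to dm$ in probability under $\PP$, and hence
$h^2P\to dm$. A unit ball contains $o(N)$ sites, so Proposition~\ref{thin} and (S2)
likewise give $\|u\|_\loc\to0$.

Let $U=\{x:|u(x)|>\theta\}$. The sites outside $U$ contribute at most
$C\theta^{p-1}=o(h^{-2})$ to $P$. Therefore, in probability,
\begin{equation}\label{pU}
\sum_{x\in U}|u(x)|^{p+1}=(1+o(1))\,a^{p+1}.
\end{equation}

Let $B=\{H\in I,\ \sum_U|u|^2\ge(1+\delta)a^2\}$ and $k=\lceil2a^2/\theta^2\rceil$. Then
$k\log N=o(N\alpha)$, because $L^d\theta^2\ge N^c$. On $B$, some set of $k$ sites carries
mass at least $(1+\delta)\alpha$. Indeed, if $|U|\le k$ any such set containing $U$ will
do, and otherwise any $k$ sites of $U$ will do. On $B^+$, some set of $k$ sites then
carries mass at least $(1+\delta/2)\alpha$. By (S2) and a union bound,
\begin{align*}
\sigma(B^+)&\le N^k(eN)^k\bigl(1-(1+\delta/2)\alpha/m'\bigr)^{N-k}\\
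&=\exp\bigl(-(1+\delta/2+o(1))N\alpha/m\bigr).
\end{align*}
By Proposition~\ref{thin} and \eqref{den2}, $\sum_U|u|^2\le(1+o(1))a^2$ in probability.

In particular $|u(x_*)|\le(1+o(1))a$. On the other hand,
$\sum_U|u|^{p+1}\le|u(x_*)|^{p-1}\sum_U|u|^2$, so \eqref{pU} gives
$|u(x_*)|\ge(1-o(1))a$. The other sites of $U$ thus have $\sum|u|^2=o(a^2)$. Outside $U$
we have $|u|\le\theta=o(a)$. This completes the proof.
\end{proof}

\end{document}
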